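\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{lemma-definition}{Lemma-Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\p}{\partial}
\newcommand{\sh}[1]{^{\langle #1\rangle}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\bt}{{\bf t}}
\newcommand{\E}{\mathbb E}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Formal solutions to the 2D Toda hierarchy,\\ weighted graphs and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the formal Cauchy problem for the 2D Toda hierarchy, with or without dispersion, for arbitrary initial data. Each Taylor coefficient is an explicit finite sum over weighted graphs. At zero dispersion it is a sum over trees with positive integer weights. This removes both the symmetry assumption and the recursion from a theorem of Natanzon and Zabrodin. We then prove that, to all orders in the dispersion parameter, the Taylor coefficients of the Toda field and the mixed Taylor coefficients of the free energy are differential polynomials in the initial Lax data with non-negative coefficients. We also give a domain of convergence for the dispersionless series.
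\end{abstract}

\tableofcontents

\section{Introduction}

In its Hirota form, the dispersionless 2D Toda lattice (2DTL) hierarchy of Takasaki and Takebe \cite{TT} consists of the equations
\begin{align}
(z-\xi)e^{D(z)D(\xi)F}&=ze^{-\p_0D(z)F}-\xi e^{-\p_0D(\xi)F},\label{d1}\\
(\bar z-\bar\xi)e^{\bar D(\bar z)\bar D(\bar\xi)F}&=\bar ze^{-\p_0\bar D(\bar z)F}-\bar\xi e^{-\p_0\bar D(\bar\xi)F},\label{d2}\\
1-e^{-D(z)\bar D(\bar\xi)F}&=(z\bar\xi)^{-1}e^{\p_0(\p_0+D(z)+\bar D(\bar\xi))F}.\label{d3}
\end{align}
The unknown $F$ depends on $t_0$ and on the times $\bt=\{t_1,t_2,\dots\}$, $\bar\bt=\{\bar t_1,\bar t_2,\dots\}$. We write $\p_k=\p/\p t_k$, $\bar\p_k=\p/\p\bar t_k$ and
$$
D(z)=\sum_{k\ge1}\frac{z^{-k}}k\,\p_k,\qquad \bar D(\bar z)=\sum_{k\ge1}\frac{\bar z^{-k}}k\,\bar\p_k .
$$
Let $|_{t_0}$ stand for setting $\bt=\bar\bt=0$. The \emph{Cauchy data} of $F$ are the functions
\begin{equation}\label{data}
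\Phi(t_0)=F|_{t_0},\qquad v_k(t_0)=\p_kF|_{t_0},\qquad \bar v_k(t_0)=\bar\p_kF|_{t_0},\qquad k\ge1 .
\end{equation}

Natanzon and Zabrodin \cite[Theorem 2.1]{NZ} studied the \emph{symmetric} solutions, those with $v_k=\bar v_k=0$. They showed that the Taylor coefficients of such a solution are universal differential polynomials in $f=e^{\Phi''}$. The constants in these polynomials come from a chain of recurrence relations and have both signs. A recursive solution of the analogous problem for the KP hierarchy is given in \cite{NZ2}.

Much more is now known about the symmetric case, whose dispersive counterpart is the class of hypergeometric tau-functions. Guay-Paquet and Harnad \cite{GH} identified the Taylor coefficients with weighted Hurwitz numbers. Thus in every genus they are polynomials in $f,f',f'',\dots$ with non-negative coefficients. Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{BDKS} expressed them as sums over graphs, and another closed formula is due to Wang and Yang \cite{WY}. These results concern a family parameterized by one function, while a general solution depends on the infinitely many functions \eqref{data}. We show that neither the closed formulas nor the positivity require the symmetry.

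In Section 2 we prove that all smooth data \eqref{data} belong to exactly one formal solution, and we compute it. The data are first converted into two Laurent series $z(w)$, $\bar z(w)$, the initial Lax functions. For $n\ge2$ the answer is
\begin{equation}\label{tree}
\p_{k_1}\cdots\p_{k_m}\bar\p_{k_{m+1}}\cdots\bar\p_{k_n}F\big|_{t_0}
=\sum_\Gamma\prod_ea_e\prod_{i\le m}\p_0^{d_i-1}[w^{c_i}]z^{k_i}\prod_{i>m}\p_0^{d_i-1}[w^{c_i}]\bar z^{k_i}.
\end{equation}
Here $\Gamma$ runs over trees on $\{1,\dots,n\}$ with positive integer edge weights $a_e$. The number $d_i$ is the degree of the vertex $i$, and $c_i$ is the weight of the edges from $i$ to larger vertices minus that of the edges to smaller ones. The symbol $[w^c]$ extracts a coefficient. Formula \eqref{tree} is the case $\hbar=0$ of Theorem \ref{main}, which treats the hierarchy with dispersion parameter $\hbar$.

The proof joins two known techniques. One is the solution of the initial value problem on a lattice by infinite matrices and free fermions \cite{Tak84,Takebe}. The other is the graph expansion of vacuum expectation values from \cite{BDKS,BDKS2}. A tree rule of the same shape as \eqref{tree} was found by Anazawa and Itoyama \cite{AI} for the continuum planar limit of the two-matrix model, and related tree sums occur in higher order free probability \cite{BCGLS}. For arbitrary solutions of the one-dimensional Toda chain, there are formulas of a different kind, in terms of matrix resolvents \cite{DY}.

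Section 3 is devoted to positivity. Beyond the leading order in $\hbar$, individual graphs contribute terms of both signs. Theorem \ref{pos} says that the negative terms cancel, in every genus, in all Taylor coefficients of the Toda field $\hbar^{-1}(F(t_0+\hbar/2)-F(t_0-\hbar/2))$. They also cancel in all coefficients of $F$ that involve times from both sets. To our knowledge this was previously known only for symmetric solutions, and that case is an ingredient of our proof. For the coefficients of $F$ that involve only one set of times we prove positivity in genera 0 and 1. In higher genus we leave it open.

In Section 4 we return to symmetric solutions and replace the constants of \cite{NZ} by closed non-negative expressions, with an application to double Hurwitz numbers. In Section 5 we show that the dispersionless series converges for analytic data, and we apply this to conformal dynamics. For the string solution $f=t_0$, a convergence condition was obtained in \cite{KKN}.

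\section{Formal solutions of the 2D Toda hierarchy}

For a Young diagram $\mu=[\mu_1,\dots,\mu_\ell]$ with $m_j$ rows of length $j$, put $|\mu|=\sum\mu_i$, $\rho(\mu)=\prod\mu_i$, $\sigma(\mu)=\prod m_j!$ and $t_\mu=\prod t_{\mu_i}$. The \emph{degree} of a monomial in the times is its number of factors. The variables $t_k$ and $\bar t_k$ are independent.

Fix an interval $I$ of the $t_0$-axis and let $\mathcal A=C^\infty(I)[[\hbar]]$. The shift $g\sh{x}=g(t_0+x\hbar)$ is defined by the Taylor formula. We use the notation
$$
\zeta(x)=e^{x/2}-e^{-x/2},\qquad S(x)=\frac{\zeta(x)}x,\qquad \delta=\frac{\zeta(\hbar\p_0)}\hbar,
$$
$$
\Sigma_a=\frac{\zeta(a\hbar\p_0)}{\zeta(\hbar\p_0)}=\sum_{i=1}^ae^{(i-\frac{a+1}2)\hbar\p_0}.
$$

\subsection{Cauchy data and Lax operators}

Put $\tau=e^{F/\hbar^2}$ and $\tau_\pm=\tau\sh{\pm1}$. A superscript $z$ or $\bar z$ means that $e^{\hbar D(z)}$ or $e^{\hbar\bar D(\bar z)}$ has been applied. The 2DTL hierarchy with dispersion is the system of difference Fay identities (see \cite{Teo,Tak07})
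\begin{equation}\label{fay}
\begin{aligned}
(z-\xi)\,\tau^{z\xi}\tau_-&=z\,\tau^\xi\tau_-^z-\xi\,\tau^z\tau_-^\xi,\\
(\bar z-\bar\xi)\,\tau^{\bar z\bar\xi}\tau_-&=\bar z\,\tau^{\bar\xi}\tau_-^{\bar z}-\bar\xi\,\tau^{\bar z}\tau_-^{\bar\xi},\\
\tau^{z\bar\xi}\tau-\tau^z\tau^{\bar\xi}&=(z\bar\xi)^{-1}\tau_+^{z\bar\xi}\tau_- .
\end{aligned}
\end{equation}
Divide them by $\tau^z\tau^\xi\tau_-/\tau$, by $\tau^{\bar z}\tau^{\bar\xi}\tau_-/\tau$ and by $\tau^{z\bar\xi}\tau$, respectively. They then contain only second difference quotients of $F$, and at $\hbar=0$ they become \eqref{d1}--\eqref{d3}. A \emph{formal solution} of \eqref{fay} is a series $F\in\mathcal A[[\bt,\bar\bt]]$ satisfying the divided equations. Formal solutions of \eqref{d1}--\eqref{d3} have coefficients in $C^\infty(I)$.

\begin{lemma}\label{unique}
A formal solution of either hierarchy is determined by its Cauchy data.
\end{lemma}

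\begin{proof}
Take logarithms and expand in $z^{-1},\xi^{-1},\bar z^{-1},\bar\xi^{-1}$. For $i,j\ge1$, each of $\p_i\p_jF$, $\p_i\bar\p_jF$, $\bar\p_i\bar\p_jF$ is expressed as a polynomial in $e^{\p_0^2F}$, $\p_0\p_kF$, $\p_0\bar\p_kF$. In the dispersive case there are further terms, each carrying an explicit factor $\hbar$.

Suppose that two solutions with the same data differ by $\hbar^pE+O(\hbar^{p+1})$, where $E\ne0$ does not depend on $\hbar$. Let $n\ge2$ be the least degree occurring in $E$. Subtract the equations and take the coefficient of $\hbar^p$. All second derivatives of $E$ in $\bt,\bar\bt$ then lie in the ideal generated by $\p_0^2E$, $\p_0\p_kE$, $\p_0\bar\p_kE$. This ideal has no terms of degree below $n-1$. But some second derivative of $E$ has a term of degree $n-2$, a contradiction.
\end{proof}

Let $\Lambda=e^{\hbar\p_0}$. We write difference operators in the symmetric form
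$$
A=\sum_c\Lambda^{c/2}A_c\Lambda^{c/2}
$$
and call $A_c$ the coefficient of order $c$. The multiplication rule is
\begin{equation}\label{prod}
(\Lambda^{a/2}g\Lambda^{a/2})(\Lambda^{b/2}h\Lambda^{b/2})=\Lambda^{(a+b)/2}\,g\sh{-b/2}h\sh{a/2}\,\Lambda^{(a+b)/2}.
\end{equation}

\begin{lemma-definition}\label{lax}
For any $v_1,v_2,\ldots\in\mathcal A$ there is a unique operator
$$
L=\Lambda+\sum_{j\ge0}\Lambda^{-j/2}u_j\Lambda^{-j/2},\qquad u_j\in\mathcal A,
$$
such that the coefficients $B_{k,c}=(L^k)_c$ satisfy $B_{k,0}=\delta v_k$ for all $k\ge1$.
\end{lemma-definition}

\begin{proof}
By \eqref{prod}, $B_{k,0}$ equals $\Sigma_ku_{k-1}$ plus an expression in $u_0,\dots,u_{k-2}$. The operator $\Sigma_k=k+O(\hbar^2)$ is invertible on $\mathcal A$.
\end{proof}

Define $\bar L$, $\bar u_j$, $\bar B_{k,c}$ from the $\bar v_k$ by the same formulas, and put $f=e^{\delta^2\Phi}$. We call $f,u_j,\bar u_j$ the \emph{Lax data}. Choose any factorization $f=r\bar r$ in $\mathcal A$, for instance $r=1$, $\bar r=f$. For $c\ge0$ put
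$$
r^{[c]}=\prod_{i=1}^cr\sh{i-(c+1)/2},\qquad r^{[-c]}=1/r^{[c]},
$$
and set, for all integers $c$,
\begin{equation}\label{Z}
Z_{k,c}=r^{[c]}B_{k,c},\qquad \bar Z_{k,c}=\bar r^{[-c]}\bar B_{k,-c}.
\end{equation}
Note that $Z_{k,c}=0$ for $c>k$ and $\bar Z_{k,c}=0$ for $c<-k$.

\subsection{The fermionic construction}

We represent a difference operator $A$ by the matrix
$$
A_{ij}=A_{j-i}\sh{(i+j)/2},\qquad i,j\in\mathbb Z+\tfrac12 .
$$
This respects products. The fermionic Fock space has a basis $|\lambda,n\rangle$ labelled by Young diagrams $\lambda$ and charges $n$. In the vacuum $|n\rangle=|\emptyset,n\rangle$ the sites $i<n$ are occupied. Put $\widehat A=\sum A_{ij}{:}\psi_i\psi_j^*{:}$, normally ordered with respect to $|0\rangle$. If $A_{ij}=0$ for large $j-i$, then $\widehat A$ acts on finite combinations of the covectors $\langle\lambda,n|$. Its part of order $c$ changes $|\lambda|$ by $c$.

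The operators $\alpha_a=\widehat{\Lambda^a}$ satisfy $[\alpha_a,\alpha_b]=a\delta_{a+b,0}$. For $a>0$ we have $\alpha_a|n\rangle=0$ and $\alpha_a\tp=\alpha_{-a}$. Put $\alpha_{\pm\mu}=\prod_i\alpha_{\pm\mu_i}$. We need three standard facts.

\begin{itemize}
\item[(A)] $[\widehat A,\widehat B]=\widehat{[A,B]}+\omega(A,B)$, where $\omega(A,B)=\sum_{i<0<j}(A_{ij}B_{ji}-B_{ij}A_{ji})$.
\item[(B)] For a difference operator $A$, in charge $0$,
\begin{equation}\label{bos}
\widehat A=\sum_{(\mu,\nu)\ne(\emptyset,\emptyset)}
\left(\frac{\prod_i\zeta(\mu_i\hbar\p_0)\prod_j\zeta(\nu_j\hbar\p_0)}{\zeta(\hbar\p_0)}A_{|\nu|-|\mu|}\right)
\frac{\alpha_{-\mu}\alpha_\nu}{\rho(\mu)\sigma(\mu)\rho(\nu)\sigma(\nu)}.
\end{equation}
\item[(C)] Let $G$ represent an invertible matrix that differs from the identity in finitely many entries. Then the series $\langle n|e^{\sum t_k\alpha_k/\hbar}\,G\,e^{\sum\bar t_k\alpha_{-k}/\hbar}|n\rangle$ with $n=0,\pm1$ satisfy \eqref{fay} in place of $\tau,\tau_\pm$.
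\end{itemize}
For (A) and (B) see \cite[Section 2]{BDKS}. Formula \eqref{bos} is the vertex operator expression for $\sum_je^{x(j-c/2)}{:}\psi_{j-c}\psi_j^*{:}$ given there, with $x=\hbar\p_0$ acting on $A_c$. For (C) see \cite{AZ}, where the second set of times has the opposite sign. These are algebraic identities in the matrix entries, so they hold over $\mathcal A[\hbar^{-1}]$.

For invertible $g\in\mathcal A$, let $\eta_g$ be the diagonal matrix with entries $\eta_{1/2}=1$, $\eta_{i+1}/\eta_i=g\sh{i+1/2}$. Let $\mathcal D_g$ multiply a basis vector by $\eta_i$ for each occupied site $i>0$ and by $\eta_i^{-1}$ for each empty site $i<0$. Then $\mathcal D_g^{-1}\widehat A\mathcal D_g=\widehat{\eta_g^{-1}A\eta_g}$, and
\begin{equation}\label{content}
\mathcal D_g|\lambda,0\rangle=\prod_{(i,j)\in\lambda}g\sh{j-i}\,|\lambda,0\rangle .
\end{equation}
Define
\begin{equation}\label{T}
T_n=\langle n|e^H\,\mathcal D_f\,(e^{\bar H})\tp|n\rangle,\qquad
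H=\frac1\hbar\sum_{k\ge1}t_k\widehat{L^k},\qquad \bar H=\frac1\hbar\sum_{k\ge1}\bar t_k\widehat{\bar L^k}.
\end{equation}
Each Taylor coefficient of $T_n$ is a finite sum.

\begin{lemma}\label{dress}
The operators $\widehat{L^k}$ commute with each other, and so do the $\widehat{\bar L^k}$. The series $T_0,T_{\pm1}$ satisfy \eqref{fay} in place of $\tau,\tau_\pm$.
\end{lemma}

\begin{proof}
There is a lower unitriangular matrix $W$ with $LW=W\Lambda$. Indeed, this equation reads
$$
W_{i,j-1}-W_{i+1,j}=\sum_{j\le l\le i}L_{il}W_{lj},
$$
and it prescribes the consecutive differences along each subdiagonal in terms of the preceding subdiagonals.

Put $\mathcal W=\exp\widehat{\log W}$, so that $\langle n|\mathcal W=\langle n|$. By (A), $\mathcal W\alpha_k\mathcal W^{-1}=\widehat{L^k}+\gamma_k$ with a scalar $\gamma_k$. This scalar is a finite sum, because $\omega$ vanishes on pairs of lower triangular matrices. The same applies to $\bar L$, and commutativity follows.

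Up to the exponential of a linear form in the times that does not depend on $n$, we therefore have
$$
T_n=\langle n|e^{\sum t_k\alpha_k/\hbar}\,\mathcal W^{-1}\mathcal D_f(\bar{\mathcal W}^{-1})\tp\,e^{\sum\bar t_k\alpha_{-k}/\hbar}|n\rangle .
$$
Such an exponential does not affect \eqref{fay}. By triangularity, a given coefficient of \eqref{fay} involves only states with bounded $|\lambda|$. To check it we may replace $\log W$, $\log\bar W$ by $0$, and $\eta_f$ by $1$, outside a large finite block. Then (C) applies.
\end{proof}

\subsection{Taylor expansion of general solutions}

A \emph{weighted graph} is a graph $\Gamma$ on the vertices $1,\dots,n$ whose edges $e$ carry positive integers $a_e$. Multiple edges are allowed and loops are not. Each edge is directed towards its larger end. Let $d_i$ be the degree of the vertex $i$. Its \emph{charge} $c_i$ is the total weight leaving it minus the total weight entering it. The group $\Aut\Gamma$ consists of the permutations of edges that preserve ends and weights. If $\Gamma$ is connected, put $g(\Gamma)=\#\{\text{edges}\}-n+1$.

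\begin{lemma-definition}\label{graphs}
Let $n\ge2$, $0\le m\le n$ and $k_1,\dots,k_n\ge1$. Put $A_{i,c}=Z_{k_i,c}$ for $i\le m$ and $A_{i,c}=\bar Z_{k_i,c}$ for $i>m$. Then the sum over connected weighted graphs
\begin{equation}\label{N}
N_{k_1\dots k_m|k_{m+1}\dots k_n}=\sum_\Gamma\frac{\hbar^{2g(\Gamma)}}{|\Aut\Gamma|}\prod_ea_e
\prod_{i=1}^n\left(\p_0^{d_i-1}\,\frac{\prod_{e\ni i}S(a_e\hbar\p_0)}{S(\hbar\p_0)}\,A_{i,c_i}\right)
\end{equation}
has finitely many non-zero terms. It equals $\hbar^2\p_{k_1}\cdots\p_{k_m}\bar\p_{k_{m+1}}\cdots\bar\p_{k_n}\log T_0|_{t_0}$.
\end{lemma-definition}

\begin{proof}
The edges leaving $\{1,\dots,i\}$ have total weight $c_1+\dots+c_i=-c_{i+1}-\dots-c_n$. In a non-zero term this is at most $k_1+\dots+k_i$ if $i\le m$, and at most $k_{i+1}+\dots+k_n$ if $i\ge m$. Hence the sum is finite.

The matrices $Z=\eta_r^{-1}L\eta_r$ and $\bar Z=(\eta_{\bar r}^{-1}\bar L\eta_{\bar r})\tp$ represent difference operators whose $k$-th powers have the coefficients \eqref{Z}. We have $\mathcal D_f=\mathcal D_r\mathcal D_{\bar r}$, and both factors fix the vacuum of charge $0$. So
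$$
T_0=\langle0|e^{\sum t_k\widehat{Z^k}/\hbar}\,e^{\sum\bar t_k\widehat{\bar Z^k}/\hbar}|0\rangle .
$$
Let $A_i$ be $Z^{k_i}$ for $i\le m$ and $\bar Z^{k_i}$ for $i>m$. By the commutativity in Lemma \ref{dress},
$$
\hbar^n\p_{k_1}\cdots\bar\p_{k_n}T_0|_{t_0}=\langle0|\widehat A_1\cdots\widehat A_n|0\rangle,
$$
and the same holds for every subset of the indices.

Substitute \eqref{bos} and apply Wick's theorem. Each $\alpha_a$ with $a>0$ in the $i$-th factor is paired with an $\alpha_{-a}$ in a later factor. The pair contributes $a$, and we record it as an edge of weight $a$. If the $i$-th factor supplies the diagrams $\mu^i,\nu^i$, a given graph arises from $\prod_i\sigma(\mu^i)\sigma(\nu^i)/|\Aut\Gamma|$ pairings. The expectation value is thus the sum of
$$
\frac1{|\Aut\Gamma|}\prod_e\frac1{a_e}\prod_i\left(\frac{\prod_{e\ni i}\zeta(a_e\hbar\p_0)}{\zeta(\hbar\p_0)}A_{i,c_i}\right)
$$
over weighted graphs without isolated vertices. This weight is multiplicative over components, so passing to $\log T_0$ keeps exactly the connected graphs. Finally, write $\zeta(x)=xS(x)$. The total power of $\hbar$ is $2-n+\sum_i(d_i-1)=2g(\Gamma)$.
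\end{proof}

\begin{theorem}\label{main}
For arbitrary $\Phi,v_k,\bar v_k\in\mathcal A$, the hierarchy \eqref{fay} has exactly one formal solution with these Cauchy data. It is
\begin{equation}\label{series}
F=\Phi+\sum_{k\ge1}(v_kt_k+\bar v_k\bar t_k)+\sum_{\Delta,\bar\Delta}\frac{N_{\Delta|\bar\Delta}}{\sigma(\Delta)\sigma(\bar\Delta)}\,t_\Delta\bar t_{\bar\Delta},
\end{equation}
where the last sum is over pairs of Young diagrams with at least two rows in total, and $N_{\Delta|\bar\Delta}$ is given by \eqref{N}.
\end{theorem}

\begin{proof}
Uniqueness is Lemma \ref{unique}. The series \eqref{series} has coefficients in $\mathcal A$ and has the required data. Let $F_1$ be its linear part. Since $\langle0|\widehat A|0\rangle=0$, the series $\log T_0$ starts in degree $2$. By Lemma-Definition \ref{graphs},
\begin{equation}\label{FT}
F=\Phi+F_1+\hbar^2\log T_0 .
\end{equation}

Identify the sector of charge $n$ with that of charge $0$ by translating the sites. Then $\widehat A$ becomes $\widehat{A\sh n}+\langle n|\widehat A|n\rangle$, and $\mathcal D_f$ becomes $\langle n|\mathcal D_f|n\rangle\,\mathcal D_{f\sh n}$. We have $\langle1|\mathcal D_f|1\rangle=1$ and $\langle-1|\mathcal D_f|{-1}\rangle=f$. By the definition of $L$,
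$$
\langle\pm1|\widehat{L^k}|{\pm1}\rangle=\pm B_{k,0}\sh{\pm1/2}=\hbar^{-1}\bigl(v_k\sh{\pm1}-v_k\bigr),
$$
and likewise for $\bar L$. Hence $\tilde\tau=e^{(F-\Phi)/\hbar^2}$ satisfies
$$
(\tilde\tau,\ \tilde\tau_+,\ f\tilde\tau_-)=e^{F_1/\hbar^2}\,(T_0,\ T_1,\ T_{-1}).
$$
By Lemma \ref{dress}, this triple obeys \eqref{fay}. These are exactly the equations required of $F$. Indeed, the factor $e^{\Phi/\hbar^2}$ drops out of the first two divided equations, and it multiplies the right-hand side of the third by $e^{\delta^2\Phi}=f$.
\end{proof}

At zero dispersion the Lax data come from inverting a series. Let $\mathcal L(w)=w+\sum_{j\ge0}u_jw^{-j}$ be the inverse of
\begin{equation}\label{inverse}
w=z\exp\Bigl(-\sum_{k\ge1}v_k'\,z^{-k}/k\Bigr),
\end{equation}
and define $\bar{\mathcal L}$ from the $\bar v_k$ in the same way. With $e^{\Phi''}=r\bar r$, put
$$
z(w)=\mathcal L(rw),\qquad \bar z(w)=\bar{\mathcal L}(\bar r/w).
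$$

\begin{corollary}\label{disp}
For arbitrary $\Phi,v_k,\bar v_k\in C^\infty(I)$, the hierarchy \eqref{d1}--\eqref{d3} has exactly one formal solution with these Cauchy data. Its derivatives of order $n\ge2$ are given by the finite sum \eqref{tree} over weighted trees.
\end{corollary}

\begin{proof}
Set $\hbar=0$ in Theorem \ref{main}, and use Lemma \ref{unique} for uniqueness. Only trees survive in \eqref{N}. By \eqref{inverse} and the invariance of residues,
$$
[w^0]\mathcal L^k=[z^{-1}]\,z^k\frac{d\log w}{dz}=v_k' .
$$
So the coefficients of $\mathcal L$ are the $u_j$ of Lemma-Definition \ref{lax} at $\hbar=0$. Consequently $Z_{k,c}=[w^c]z^k$ and $\bar Z_{k,c}=[w^c]\bar z^k$.
\end{proof}

\subsection{Examples of the coefficients}

Take $r=1$ and $\hbar=0$. Then $u_0=v_1'$ and $u_1=\frac12(v_2'-v_1'^2)$, and \eqref{tree} gives
$$
N_{11|}=u_1,\quad N_{1|1}=f,\quad N_{111|}=u_2'+u_1u_0',\quad N_{11|1}=fu_0',\quad N_{11|11}=ff''+fu_0'\bar u_0' .
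$$
The first formula shows that there is no positivity in terms of the $v_k$ themselves.

With dispersion one finds
$$
N_{2|2}=\Sigma_2f^{[2]}+f\,(\Sigma_2u_0)(\Sigma_2\bar u_0).
$$
The vertex factor $f^{[2]}=f^2+\frac{\hbar^2}4(ff''-f'^2)+\dots$ contains negative terms, but $\Sigma_2f^{[2]}=f\,(f\sh1+f\sh{-1})$ does not. The next section shows that this cancellation is general.

\section{Positivity of the Taylor coefficients}

In this section $\p_0^pf$, $\p_0^pu_j$, $\p_0^p\bar u_j$ ($p\ge0$) are independent variables. By \eqref{content} and \eqref{T}, each $N_{\Delta|\bar\Delta}$ is a universal series in $\hbar$ whose coefficients are polynomials in these variables. It is even in $\hbar$. This follows from \eqref{N} with $r=1$, because replacing $\hbar$ by $-\hbar$ in \eqref{prod} reverses the order of the factors and so preserves $B_{k,c}$. We call the coefficient of $\hbar^{2g}$ the \emph{genus $g$ part}.

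A series in $\hbar$, and possibly in further variables, is \emph{positive} if all its numerical coefficients are non-negative. Negative powers of $\hbar$ are allowed. Sums, products and the operators $\p_0$, $\zeta(a\hbar\p_0)$, $\Sigma_a$ ($a\ge1$) preserve positivity.

\subsection{Powers of the Lax operator}

Let $a,b\ge0$. By \eqref{prod}, the anticommutator and the commutator of $\Lambda^{a/2}g\Lambda^{a/2}$ with $\Lambda^{-b/2}h\Lambda^{-b/2}$ have the coefficients
\begin{equation}\label{pm}
g\sh{b/2}h\sh{a/2}\pm g\sh{-b/2}h\sh{-a/2}.
\end{equation}
Each term in the Taylor expansion of the first product is either doubled or cancelled. So both expressions are positive when $g$ and $h$ are.

\begin{lemma}\label{Bpos}
The coefficients $B_{k,c}$ with $c\ge-1$ are positive.
\end{lemma}

\begin{proof}
This is clear for $k=1$. Assume it for $k-1$, and let $c\ge0$. From $2L^k=L^{k-1}L+LL^{k-1}$ we see that $2B_{k,c}$ is the sum of $\Sigma_2B_{k-1,c-1}$ and of anticommutators \eqref{pm} with $g=B_{k-1,c+b}$, $h=u_b$. Hence it is positive.

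For $c=-1$, take the coefficient of order $0$ in $[L^k,L]=0$:
$$
\zeta(\hbar\p_0)B_{k,-1}=\sum_{b=1}^k\zeta(b\hbar\p_0)(B_{k,b}u_b).
$$
The operator $\zeta(\hbar\p_0)$ is injective on differential polynomials without constant term. Therefore $B_{k,-1}=\sum_b\Sigma_b(B_{k,b}u_b)$, which is positive.
\end{proof}

Let $L^k_+$ be the part of $L^k$ of non-negative order. The commutator $[L^k_+,L]=[L^k_+-L^k,L]$ has no terms of positive order. So the Lax equation
$$
\hbar X_kL=[L^k_+,L],
$$
together with $X_kf=X_k\bar u_j=0$, defines a derivation $X_k$ that commutes with $\p_0$. It introduces no negative powers of $\hbar$. Put
\begin{equation}\label{omega}
\omega_{kl}=\omega(L^k_+,L^l)=\sum_{a=1}^k\Sigma_a(B_{k,a}B_{l,-a}).
\end{equation}

\begin{lemma}\label{Xpos}
The derivations $X_k$ preserve positivity, and $\delta\omega_{kl}=X_kB_{l,0}$.
\end{lemma}

\begin{proof}
The commutator $[L^k_+,\Lambda]$ has only terms of positive order. Hence $\hbar X_ku_j$ is a sum of commutators \eqref{pm} with $g=B_{k,a}$, $h=u_{a+j}$, $0\le a\le k$. It is positive by Lemma \ref{Bpos}. The second assertion is the coefficient of order $0$ in $\hbar X_kL^l=[L^k_+,L^l]$.
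\end{proof}

\begin{lemma}\label{genus1}
The parts of $\omega_{kl}$ of genus $0$ and $1$ are positive.
\end{lemma}

\begin{proof}
Consider one term of \eqref{omega}. Expand $B_{l,-a}$ into products of $l$ terms of $L$, and group together the products that differ only by the order of the factors. Let the factors in a group have orders $c_1,\dots,c_l$, so that $\sum c_s=-a$. Up to a positive multiple, the group is an average over a uniformly random ordering.

By \eqref{prod}, the $s$-th factor is shifted by $Y_s=\frac12\sum_{s'\ne s}\epsilon_{ss'}c_{s'}$. Here $\epsilon_{ss'}=1$ if $s'$ precedes $s$, and $\epsilon_{ss'}=-1$ otherwise. The operator $\Sigma_a/a$ adds an independent shift $Y$ to all factors, including $B_{k,a}$. All the shifts have mean zero, and $\E Y^2=(a^2-1)/12$.

Since $B_{k,a}$ is positive, the only numbers up to order $\hbar^2$ whose sign is in doubt are the moments $\E(Y+Y_1)(Y+Y_2)$ for two distinct factors $u_p,u_q$. For these, $c_1=-p$ and $c_2=-q$. We have $\E\,\epsilon_{12}\epsilon_{13}=1/3$, and signs with disjoint pairs of indices are independent. Hence
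$$
12\,\E\,Y_1Y_2=-3pq+(p+q)\sum_{s>2}c_s+\sum_{s>2}c_s^2 .
$$
Using $\sum_{s>2}c_s=p+q-a$, we get
$$
12\,\E(Y+Y_1)(Y+Y_2)=(a^2+p^2+q^2-ap-aq-pq)+\sum_{s>2}c_s^2-1 .
$$
The bracket is a non-negative integer, and it vanishes only if $a=p=q$. In that case $\sum_{s>2}c_s=a\ne0$. So the right-hand side is never negative.
\end{proof}

\subsection{Connected correlators}

We now cut the expectation value \eqref{T} into three pieces. Introduce auxiliary variables $y_1,y_2,\dots$ and write
$$
\langle0|e^He^{\sum y_a\alpha_{-a}}|0\rangle=e^{K_0(\bt)+K_1(\bt,{\bf y})},\qquad K_1(\bt,0)=0 .
$$
Both $K_0$ and $K_1$ vanish at $\bt=0$. A monomial $t_\mu y_\nu$ can occur only if $|\nu|\le|\mu|$.

\begin{lemma}\label{Kpos}
The series $K_1$ is positive. Moreover,
\begin{equation}\label{pure}
N_{k_1\dots k_n|}=X_{k_1}\cdots X_{k_{n-2}}\,\omega_{k_{n-1}k_n},\qquad n\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
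By (A), $\hbar X_kH=[\widehat{L^k_+},H]-\hbar^{-1}\sum_l\omega_{kl}t_l$. Both $X_k$ and the commutator are derivations, and the last term is a scalar. Therefore
$$
\hbar X_ke^H=[\widehat{L^k_+},e^H]-\hbar^{-1}\sum_l\omega_{kl}t_l\,e^H .
$$
Terms of negative order annihilate $\langle0|$, so $\langle0|\widehat{L^k_+}e^H=\langle0|\widehat{L^k}e^H=\hbar\p_k\langle0|e^H$. For $K=K_0+K_1$ this gives
\begin{equation}\label{evol}
\p_kK=X_kK+\hbar^{-2}\sum_l\omega_{kl}t_l+\hbar^{-1}e^{-K}\mathcal B_ke^K .
\end{equation}
Here $\mathcal B_k$ is obtained from \eqref{bos} for $A=L^k_+$ by replacing $\alpha_{-\mu}\alpha_\nu$ with $\rho(\nu)y_\nu\prod_i\p/\p y_{\mu_i}$.

The fraction of $\zeta$'s in \eqref{bos} has at least one factor in its numerator. It is thus a product of one $\Sigma_a$ and several operators $\zeta(b\hbar\p_0)$. By Lemma \ref{Bpos}, the coefficients of $\mathcal B_k$ are positive. All terms of $\mathcal B_k$ have $|\nu|\ge|\mu|$, and hence $\nu\ne\emptyset$. So the last term of \eqref{evol} vanishes at ${\bf y}=0$, and the equation splits:
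$$
\p_kK_0=X_kK_0+\hbar^{-2}\sum_l\omega_{kl}t_l,\qquad
\p_kK_1=X_kK_1+\hbar^{-1}e^{-K_1}\mathcal B_ke^{K_1}.
$$
Since $K_0=\log T_0|_{\bar\bt=0}$, differentiating the first equation at $\bt=0$ gives \eqref{pure}.

In the second equation, $e^{-K_1}\mathcal B_ke^{K_1}$ is a combination, with positive coefficients, of products of the $y_a$ and of ${\bf y}$-derivatives of $K_1$. Suppose that $K_1$ is positive up to degree $n$ in $\bt$. By Lemma \ref{Xpos}, so is $\p_kK_1$ for every $k$. Thus $K_1$ is positive up to degree $n+1$, and the lemma follows by induction.
\end{proof}

The middle piece is the symmetric solution. By \eqref{content}, the series
$$
C({\bf x},\bar{\bf x})=\log\langle0|e^{\sum x_a\alpha_a}\,\mathcal D_f\,e^{\sum\bar x_a\alpha_{-a}}|0\rangle
$$
is the logarithm of a hypergeometric tau-function. Its expansion through Jucys--Murphy elements is as follows \cite{GH}. The coefficient of $x_\mu\bar x_\nu$ vanishes unless $|\mu|=|\nu|=d\ge1$, and then it equals
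\begin{equation}\label{JM}
\frac{\rho(\mu)\rho(\nu)}{d!}\sum\ \prod_{b=1}^d\frac{\hbar^{n_b}}{n_b!}\,\p_0^{n_b}f .
\end{equation}
The sum is over permutations $\pi\in S_d$ of cycle type $\mu$ and sequences of transpositions $(a_1b_1),\dots,(a_pb_p)$ with $a_i<b_i$ and $b_1\le\dots\le b_p$. The product $\pi(a_1b_1)\cdots(a_pb_p)$ must have cycle type $\nu$, and its factors must generate a transitive group. The number $n_b$ counts the $i$ with $b_i=b$. In particular, $C$ is positive.

\begin{theorem}\label{pos}
Let $F$ be an arbitrary formal solution of \eqref{fay}, with its Taylor coefficients written through the Lax data $f,u_j,\bar u_j$. Each of the following is a polynomial with non-negative coefficients in these functions and their derivatives:
\begin{itemize}
\item[\rm(i)] in every genus, each coefficient $N_{\Delta|\bar\Delta}$ with both diagrams non-empty;
\item[\rm(ii)] in every genus, each Taylor coefficient of positive degree of the Toda field $\delta F$;
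\item[\rm(iii)] in genera $0$ and $1$, each coefficient $N_{\Delta|\bar\Delta}$ without restriction.
\end{itemize}
\end{theorem}

\begin{proof}
Define $\bar K_0,\bar K_1$ from $\bar L$ as $K_0,K_1$ were defined from $L$. In charge $0$ the identity operator is $\sum_\mu\alpha_{-\mu}|0\rangle\langle0|\alpha_\mu/(\rho(\mu)\sigma(\mu))$. Inserting it on both sides of $\mathcal D_f$ in \eqref{T}, we obtain
$$
e^{-K_0-\bar K_0}\,T_0=\exp\Bigl(\sum_a\frac{\p_{y_a}\p_{x_a}+\p_{\bar y_a}\p_{\bar x_a}}a\Bigr)\,
e^{K_1(\bt,{\bf y})+C({\bf x},\bar{\bf x})+\bar K_1(\bar\bt,\bar{\bf y})}\Big|_{{\bf x}={\bf y}=\bar{\bf x}=\bar{\bf y}=0}.
$$
By Wick's theorem, the logarithm of the right-hand side is a sum over connected Feynman graphs, each divided by the order of its automorphism group. The edges carry the factors $1/a$. The vertices carry derivatives of $K_1$, $C$, $\bar K_1$ in the auxiliary variables. The bound $|\nu|\le|\mu|$ on the monomials of $K_1$ and $\bar K_1$ leaves finitely many graphs for each monomial in the times. By Lemma \ref{Kpos} and \eqref{JM}, every graph is positive. Thus $\log T_0-K_0-\bar K_0$ is positive. Since $K_0+\bar K_0$ contains no mixed monomials, (i) follows from \eqref{FT}.

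The mixed coefficients of $\delta F$ are positive by (i). The coefficient of $t_k$ in $\delta F$ is $B_{k,0}$. By \eqref{pure} and Lemma \ref{Xpos},
$$
\delta N_{k_1\dots k_n|}=X_{k_1}\cdots X_{k_{n-1}}B_{k_n,0}.
$$
These series are positive by Lemmas \ref{Bpos} and \ref{Xpos}. The barred times are treated in the same way, which proves (ii).

Finally, (iii) follows from (i), formula \eqref{pure} with its barred analogue, and Lemmas \ref{Xpos} and \ref{genus1}.
\end{proof}

\noindent{\bf Remark.} We do not know whether (iii) holds in genus $g\ge2$. By \eqref{pure}, it holds in all genera if and only if the two-point coefficients \eqref{omega} are positive.

\section{Symmetric solutions and double Hurwitz numbers}

From now on $\hbar=0$. Let $\Delta=[\mu_1,\dots,\mu_\ell]$ and $\bar\Delta=[\bar\mu_1,\dots,\bar\mu_{\bar\ell}]$ be non-empty diagrams with $|\Delta|=|\bar\Delta|$. Consider pairs consisting of a map $\phi:\{1,\dots,\ell\}\to\{1,\dots,\bar\ell\}$ and a tree $\gamma$ on $\{1,\dots,\bar\ell\}$. For an edge $e$ of $\gamma$, let $J_e$ be the component of $\gamma\setminus e$ that contains the smaller end of $e$. Put
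$$
P(\phi,\gamma)=\prod_{e\in\gamma}\max\Bigl(0,\ \sum_{\phi(i)\in J_e}\mu_i-\sum_{j\in J_e}\bar\mu_j\Bigr),\qquad
p_j=\deg_\gamma j+|\phi^{-1}(j)|-1 .
$$

\begin{corollary}\label{sym}
For every smooth $\Phi$ there is exactly one symmetric formal solution of \eqref{d1}--\eqref{d3} with $F|_{t_0}=\Phi$. With $f=e^{\Phi''}$, it is
\begin{equation}\label{symseries}
F=\Phi+\sum_{|\Delta|=|\bar\Delta|>0}\frac{\rho(\Delta)\,t_\Delta\bar t_{\bar\Delta}}{\sigma(\Delta)\sigma(\bar\Delta)}
\sum_{\phi,\gamma}P(\phi,\gamma)\prod_{j=1}^{\bar\ell}\p_0^{p_j}\bigl(f^{\bar\mu_j}\bigr).
\end{equation}
\end{corollary}

\begin{proof}
Apply Corollary \ref{disp} with $r=1$, so that $z=w$ and $\bar z=f/w$. The charges in \eqref{tree} must be $\mu_i$ and $-\bar\mu_j$, which forces $|\Delta|=|\bar\Delta|$. An unbarred vertex carries the constant $1$, so it must be a leaf. Its edge has weight $\mu_i$ and ends at a barred vertex $\phi(i)$. Removing these leaves gives a tree $\gamma$. The charges determine the weights on $\gamma$, and these are the differences that appear in $P(\phi,\gamma)$.
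\end{proof}

Formula \eqref{symseries} has the shape of the expansion in \cite{NZ}, except that derivatives of order zero are allowed. Its constants are explicit and non-negative. This special case can also be extracted from \cite[Section 3]{BDKS}.

For $\Phi=t_0^3/6$, the coefficient of $t_\Delta\bar t_{\bar\Delta}$ at $t_0=0$ is $\rho(\Delta)\rho(\bar\Delta)H_0(\Delta|\bar\Delta)/(\ell+\bar\ell-2)!$, where $H_0$ is the connected double Hurwitz number of genus $0$ (see \cite{Ok} and \cite[Section 3]{NZ}). Substituting $f=e^{t_0}$ gives the following.

\begin{corollary}
$\displaystyle H_0(\Delta|\bar\Delta)=\frac{(\ell+\bar\ell-2)!}{\sigma(\Delta)\sigma(\bar\Delta)}\sum_{\phi,\gamma}P(\phi,\gamma)\prod_j\bar\mu_j^{\,p_j-1}$.
\end{corollary}

For example, if $\Delta=\bar\Delta=[1,1,1]$, the inner sum in \eqref{symseries} is $f^2f''''+2ff'f'''+3ff''^2$. Hence $H_0=4!\cdot6/36=4$, in agreement with Hurwitz's formula. A different positive formula for $H_0$, as a sum over bipartite forests, was proved bijectively by Duchi, Poulalhon and Schaeffer \cite{DPS}.

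\section{Convergence and conformal dynamics}

\subsection{A domain of convergence}

Write $z(w)=\sum_{c\le1}z_cw^c$ and $\bar z(w)=\sum_{c\le1}\bar z_cw^{-c}$. Assume that these coefficients extend holomorphically to a disk $|t_0-s|<\varrho$ with $s\in I$, and let $\|\cdot\|$ be the supremum norm on this disk. For $R\ge1$ and $\varepsilon>0$ put
$$
M=Re^\varepsilon\|z_1\|+\sum_{c\le0}R^c\|z_c\|,\qquad
\bar M=Re^\varepsilon\|\bar z_1\|+\sum_{c\le0}R^c\|\bar z_c\| .
$$

\begin{theorem}\label{conv}
Suppose that $M$ and $\bar M$ are finite, and set
$$
q=\frac4{\varepsilon\varrho}\sum_{k\ge1}\bigl(M^k|t_k|+\bar M^k|\bar t_k|\bigr).
$$
At $t_0=s$, the absolute values of the terms of degree $n\ge2$ in $F$ sum to at most $\varepsilon\varrho^2q^n/(16\,n(n-1))$. In particular, the non-linear part of $F$ converges absolutely for $q\le1$.
\end{theorem}

\begin{proof}
The left-hand side of \eqref{tree} does not change if we permute the unbarred indices, or the barred ones. We average over these permutations as follows. Let $J=[\log R,\log R+\varepsilon]$. Choose independent uniform points $\theta_i\in J$ for $i\le m$ and $\theta_i\in-J$ for $i>m$, and order the vertices by decreasing $\theta_i$. Then \eqref{tree} becomes a sum over weighted trees $\Gamma$ with arbitrarily directed edges. Each is counted with the probability $\Pr(\Gamma)$ that $\theta$ decreases along all its edges.

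On this event $\sum_ic_i\theta_i=\sum_{e=ij}a_e|\theta_i-\theta_j|$. Therefore
$$
\Pr(\Gamma)\le\prod_i\max_{\theta_i}e^{c_i\theta_i}\cdot\E\prod_{e=ij}e^{-a_e(\theta_i-\theta_j)}{\bf 1}_{\theta_i>\theta_j}
\le\prod_i\max_{\theta_i}e^{c_i\theta_i}\prod_e\frac1{\varepsilon a_e},
$$
where $e=ij$ is directed from $i$ to $j$. The last step integrates out the leaves one at a time. This bound cancels the factor $\prod a_e$ in \eqref{tree}.

The underlying tree and the charges determine the directions and the weights. The function $c\mapsto\max_{\theta\in J}e^{c\theta}$ is submultiplicative, so
$$
\sum_c\|[w^c]z^k\|\max_{\theta\in J}e^{c\theta}\le M^k,\qquad
\sum_c\|[w^c]\bar z^k\|\max_{\theta\in-J}e^{c\theta}\le\bar M^k .
$$
By Cauchy's inequality, $\p_0^{d_i-1}$ costs a factor $(d_i-1)!\,\varrho^{1-d_i}$. There are $(n-2)!/\prod(d_i-1)!$ trees with given degrees, and there are $\binom{2n-3}{n-1}\le4^{n-2}$ degree sequences. Hence the derivative \eqref{tree} is bounded in absolute value by
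$$
(n-2)!\;\varepsilon^{1-n}(4/\varrho)^{n-2}\prod_{i\le m}M^{k_i}\prod_{i>m}\bar M^{k_i}.
$$
It remains to multiply by the absolute values of the times, sum over all sequences of $n$ times, and divide by $n!$.
\end{proof}

\subsection{Expansion around an arbitrary domain}

Fix a positive real-analytic background density in the plane. As shown in \cite[Section 4]{NZ}, the moments of a simply-connected domain with respect to this density are the times of a solution $F$ of \eqref{d1}--\eqref{d3}. The function
$$
w(z)=z\exp\bigl(-\tfrac12\p_0^2F-\p_0D(z)F\bigr)
$$
maps the exterior of the domain conformally onto the exterior of the unit disk. The expansion in \cite{NZ} requires an axially symmetric density and is centered at a disk.

Corollary \ref{disp} needs neither condition. Move the origin of the times $\bt,\bar\bt$ to the moments of a given domain, and take $r=\bar r=\sqrt f$. By \eqref{inverse}, $z(w)$ is the inverse of the conformal map, and $\bar z(w)=\overline{z(1/\bar w)}$. So \eqref{tree} gives all higher derivatives of $F$ at this domain in terms of the conformal maps of a single one-parameter family, the one in which only $t_0$ varies.

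In the axially symmetric case, $f$ is the squared radius of the disk and is analytic in $t_0$. Take $R=1$ and the constant $r=\|f\|^{1/2}$ in Theorem \ref{conv}. It follows that for every such density the series \eqref{symseries} converges absolutely whenever
$$
\sum_{k\ge1}e^{k\varepsilon}\|f\|^{k/2}\bigl(|t_k|+|\bar t_k|\bigr)\le\frac{\varepsilon\varrho}4
$$
for some $\varepsilon>0$.

\end{document}
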